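\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\bbD}{\mathbb D}\newcommand{\bbP}{\mathbb P}
\newcommand{\fro}{\mathfrak o}\newcommand{\frg}{\mathfrak g}
\newcommand{\frt}{\mathfrak t}\newcommand{\frn}{\mathfrak n}
\newcommand{\frX}{\mathfrak X}\newcommand{\frY}{\mathfrak Y}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\GG}{\mathcal G}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
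\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\sD}{\mathscr D}
\newcommand{\Dd}{\mathscr D^{\dagger}}
\newcommand{\DG}{D^{\dagger}(\mathcal G)}
\newcommand{\hP}{\widehat{\mathbb P}^1}
\newcommand{\dg}[1]{({}^{\dagger}#1)}
\newcommand{\Loc}{\mathscr{L}oc}
\newcommand{\car}{\stackrel{\simeq}{\longrightarrow}}
\newcommand{\ui}{\underline i}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\HC}{HC}\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Intermediate extensions at arbitrary infinitesimal character]
{Intermediate extensions and crystalline distribution algebras at arbitrary infinitesimal character}
\author{Claude}
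\date{Autonomous unpublished manuscript}

\begin{abstract}
Huyghe and Schmidt classified the irreducible overholonomic modules with trivial infinitesimal character over the crystalline distribution algebra of a split reductive group $G$. We remove the condition on the character. We compute the centre of the algebra and show that every irreducible module has an infinitesimal character, given by a $p$-adically integral weight. For all these characters, regular or singular, we classify the irreducible overholonomic modules by twisted overconvergent isocrystals on subvarieties of the flag variety. For holonomic modules, we show that the classification fails at each of these characters, unless $G$ is a torus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discretely valued field $K$ of characteristic zero, with valuation ring $\fro$, whose residue field $k$ is perfect of characteristic $p>0$. We consider a split connected reductive $\fro$-group $G$, its $p$-adic completion $\GG$, and the Lie algebra $\frg$ of its generic fibre.

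\vskip5pt

The crystalline distribution algebra $\DG$ of Huyghe and Schmidt \cite{HS1} is a weak completion of $U(\frg)$. It governs the locally analytic representations of level zero. In \cite{HS}, these authors describe its irreducible modules with \emph{trivial} infinitesimal character $\theta_0$, under a holonomicity condition. Let $\cP$ be the completion of the flag scheme $P=G/B$. Their parameters are pairs $(Y,\cE)$, where $Y$ is a smooth subvariety of the special fibre $\cP_s$ and $\cE$ is an irreducible overconvergent isocrystal on $Y$. The module attached to a pair consists of the global sections of the intermediate extension $\cL(Y,\cE)$ of Abe and Caro \cite{AC}. The 2020 preprint of \cite{HS} treats holonomic modules with Frobenius structure. The published version treats overholonomic modules.

\vskip5pt

Sarrazola-Alzate has extended the underlying localization theorem \cite{NH,HS2} to regular dominant weights \cite{SA1}, and Kashiwara's theorem is available in the twisted setting \cite{HS3}. An equivariant refinement of the classification, still for $\theta_0$, appears in \cite{SA2}. To pass from $\theta_0$ to the whole algebra $\DG$, one must also know whether irreducible modules have infinitesimal characters, which characters occur, and what happens at the singular ones, where localization is not an equivalence. This article settles these points.

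\vskip5pt

Let $\Lambda$ be the character lattice of a split maximal torus $T\subset B$, and put $\Lambda_p=\Lambda\otimes\Z_p$. The Weyl group $W$ acts on $\Lambda_p$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$. We write $\theta_\lambda$ for the infinitesimal character of the Verma module of highest weight $\lambda$. We fix a total order on the $\Q$-vector space $\Q_p$ which extends that of $\Q$. It determines the fundamental domain
$$\Lambda_p^+=\{\lambda\in\Lambda_p \mid \langle\lambda+\rho,\alpha^\vee\rangle\geq 0\text{ for all simple roots }\alpha\}$$
for $W$. Each $\lambda\in\Lambda_p$ defines a sheaf $\Dd_\lambda$ of twisted arithmetic differential operators on $\cP$. Our first result needs no holonomicity assumption, cf. Thms. \ref{centre}, \ref{quillen}, \ref{localization} and Prop. \ref{simples}.

\vskip5pt

{\bf Theorem 1.}
{\it {\rm (a)} The Harish-Chandra isomorphism extends to an isomorphism from the centre of $\DG$ onto the algebra $C^{\rm an}(\Lambda_p,K)^W$ of invariant locally analytic functions.

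{\rm (b)} Every irreducible $\DG$-module $M$ has an infinitesimal character. It equals $\theta_\lambda$ for a unique $\lambda\in\Lambda_p^+$, and every $\lambda\in\Lambda_p^+$ occurs.

{\rm (c)} If moreover $M$ is finitely presented, then $M\simeq H^0(\cP,\cM)$ for an irreducible coherent $\Dd_\lambda$-module $\cM$, which is unique up to isomorphism.}

\vskip5pt

In particular, the central reduction $\DG_\theta$ is zero unless $\theta=\theta_\lambda$ for some $\lambda\in\Lambda_p$.

\vskip5pt

In the situation of (c), we call $M$ \emph{geometrically overholonomic} (resp. \emph{geometrically holonomic}) if $\cM$ is overholonomic (resp. holonomic). For regular $\lambda$, the sheaf $\cM$ is the usual localization of $M$. A \emph{$\lambda$-pair} $(Y,\cE)$ consists of a smooth irreducible locally closed subvariety $Y\subset\cP_s$ and an irreducible $\lambda$-twisted overconvergent isocrystal $\cE$ on $Y$ which is overholonomic, cf. Def. \ref{pairs}. The last condition is automatic in the presence of a Frobenius structure. Two pairs are equivalent if they agree on a common dense open subset. Put
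$$I(\lambda)=\{\alpha\text{ simple}\mid\langle\lambda+\rho,\alpha^\vee\rangle=0\},$$
and let $\pi_\alpha:G/B\rightarrow G/P_\alpha$ be the $\bbP^1$-bundle attached to a simple root $\alpha$. We call a $\lambda$-pair \emph{degenerate} if it is equivalent to a pair $(Y,\cE)$ in which $Y$ is a union of fibres of $\pi_\alpha$, for some $\alpha\in I(\lambda)$. Here is the main result, cf. Thm. \ref{main}.

\vskip5pt

{\bf Theorem 2.}
{\it Sending $(Y,\cE)$ to $H^0(\cP,\cL(Y,\cE))$ gives a bijection
$$\coprod_{\lambda\in\Lambda_p^+}\left\{\begin{array}{c}\text{equivalence classes of}\\ \text{nondegenerate $\lambda$-pairs}\end{array}\right\}\car
\left\{\begin{array}{c}\text{irreducible geometrically}\\ \text{overholonomic $\DG$-modules}\end{array}\right\}/\simeq.$$
The $\lambda$-pairs correspond to the modules with infinitesimal character $\theta_\lambda$. For a degenerate pair, $H^0(\cP,\cL(Y,\cE))=0$.}

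\vskip5pt

There is no restriction on $p$ or on the ramification of $K$. Since $I(0)$ is empty, the component $\lambda=0$ is the classification of \cite{HS}.

\vskip5pt

One would like to have Theorem 2 for all geometrically holonomic modules, with arbitrary irreducible overconvergent isocrystals as parameters. This is false, already for ${\rm SL}_2$ over $\Z_p$ and the trivial character, cf. Thm. \ref{counter}.

\vskip5pt

{\bf Theorem 3.}
{\it Suppose that $G$ is not a torus, and let $\lambda\in\Lambda_p^+$. There are infinitely many pairwise non-isomorphic irreducible geometrically holonomic $\DG_{\theta_\lambda}$-modules whose sheaves are supported on the same curve and restrict to the same twisted overconvergent isocrystal of rank one on a dense open subset of it.}

\vskip5pt

So the pair $(Y,\cE)$ does not determine a general irreducible holonomic module. We do not propose finer parameters for these modules, and we do not treat congruence subgroups of positive level.

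\vskip5pt

Let us comment on the methods. Harish-Chandra isomorphisms are known for other $p$-adic completions of $U(\frg)$, by Kohlhaase \cite{Koh} and Ardakov--Wadsley \cite{AW2}. The latter authors also proved a Quillen lemma for affinoid enveloping algebras \cite{AW1}. For $\DG$, no exponential loss in the estimates can be afforded. We obtain a polynomial bound from the extremal projector of Asherova, Smirnov and Tolstoy \cite{AST}. Part (b) of Theorem 1 then comes from the many idempotents in the centre. Our proof of the localization theorem follows the method of \cite{NH,HS2,SA1}; see \cite{AW1} for dominant weights in the affinoid setting. The passage from pairs to sheaves is modelled on \cite{AC,HS}. The degeneracy condition is the crystalline counterpart of the classical vanishing criterion for global sections, cf. \cite{BB2}. We deduce it from theorems of Duflo and Jantzen. Theorem 3 exploits Liouville exponents, which have long been known to destroy the coherence of Kummer isocrystals \cite{Be0}.

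\vskip5pt

{\it Notations and Conventions.} We normalize $|p|=1/p$, and $\varpi$ is a uniformizer of $\fro$. The set $\Phi^+$ of positive roots consists of the roots \emph{not} in $B$, and $d=|\Phi^+|$. Thus, for dominant $\nu\in\Lambda$, the equivariant line bundle $\cO(\nu)$ on $P$ is globally generated, and $V_\nu=H^0(P_K,\cO(\nu))$ has highest weight $\nu$. If $\lambda\in\Lambda_p^+$ and $\beta\in\Phi^+$, then $\langle\lambda+\rho,\beta^\vee\rangle$ is not a negative integer, and it vanishes exactly when $\beta$ is a sum of elements of $I(\lambda)$. All dagger rings are tensored with $\Q$. Divisors are effective and may be empty. Modules are left modules. A coherent sheaf of modules is \emph{irreducible} if it is nonzero and has no nonzero proper coherent submodule.

\section{Twisted overholonomic modules and intermediate extensions}

\subsection{Twisted differential operators}\label{twisted}
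Let $u$ be a unit on a smooth $\fro$-scheme. On Berthelot's sheaf $\sD^{(m)}$ of operators of level $m$, the map $\delta(Q)=u^{-1}Qu-Q$ lowers the order. For $a\in\Z_p$ we may therefore put
$$u^{-a}Qu^a:=\sum_{j\geq0}\binom aj\delta^j(Q).$$
This is a filtered ring automorphism which is trivial on the graded ring, and it is multiplicative in $u$ and additive in $a$. Indeed, these assertions are polynomial identities in the exponents, and they hold for integers.

Cover $P$ by the translates $U_w$, $w\in W$, of the big cell. Choose a basis $\chi_i$ of $\Lambda$ and trivializations of the $\cO(\chi_i)$ on the $U_w$, with transition functions $u_{i}$. For $\lambda=\sum a_i\chi_i\in\Lambda_p$, we glue the sheaves $\sD^{(m)}_{U_w}$ by conjugation with $\prod u_i^{a_i}$. The result $\sD^{(m)}_\lambda$ does not depend on the choices. For $\lambda\in\Lambda$ it is the sheaf of operators on $\cO(\lambda)$, and the action of $G$ gives a homomorphism
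\begin{equation}\label{action}
D^{(m)}(G)\longrightarrow H^0(P,\sD^{(m)}_\lambda)
\end{equation}
from the distribution algebra of level $m$. In each chart, the image of a given element is a polynomial in $\lambda$ with integral values. Hence \eqref{action} extends to all $\lambda\in\Lambda_p$. The ring $\gr D^{(m)}(G)$ is commutative and noetherian, and $\cO_P\otimes\gr D^{(m)}(G)$ surjects onto $\gr\sD^{(m)}_\lambda=\Sym^{(m)}\cT_P$, cf. \cite{HS1,HS2}. Another construction of these sheaves is given in \cite{SA1}.

By completion and passage to the limit over $m$ we obtain $\Dd_\lambda$. In the same way we obtain the sheaf $\Dd_\lambda\dg H$ with overconvergent singularities along a divisor $H\subset\cP_s$. These sheaves are locally the untwisted ones, and the theory of coherent modules in \cite[\S\S3--4]{Be1} applies to them. We write $\cM\dg H=\Dd_\lambda\dg H\otimes\cM$ for extension of scalars. For $\nu\in\Lambda$, the functor $\cM\mapsto\cM(\nu)=\cO(\nu)\otimes\cM$ is an equivalence from $\Dd_\lambda$-modules to $\Dd_{\lambda+\nu}$-modules.

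We use the same notation on $\cS\times\cP$, where $\cS$ is a smooth affine formal scheme and $\lambda$, $H$ are pulled back from $\cP$. Fix an ample line bundle $\cA$ on $P$. The following argument is that of \cite{NH}.

\begin{lemma}\label{serre}
Every coherent $\Dd_\lambda\dg H$-module on $\cS\times\cP$ is a quotient of $(\Dd_\lambda\dg H\otimes_{\cO}\cA^{-a})^b$ for some $a,b\geq0$.
\end{lemma}
\begin{proof}
For large $m$, the module comes from a $p$-torsion free coherent module $\cM_0$ over $\mathscr R=\widehat\cB^{(m)}(H)\widehat\otimes\widehat\sD^{(m)}_\lambda$, in the notation of \cite[4.2]{Be1}. For the order filtration, $\gr(\mathscr R/\varpi)$ is the commutative algebra $(\cB^{(m)}(H)/\varpi)\otimes\Sym^{(m)}\cT$. For large $m$, the first factor is a quotient of $\Sym\cO(p^{m+1}H)$. Both $\cO(H)$ and $\cT$ are globally generated, because $\cP_s$ is homogeneous and $\cS$ is affine. So $\gr(\mathscr R/\varpi)$ is a quotient of a polynomial algebra over $\cO$ in finitely many variables.

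Choose an $\cO$-coherent subsheaf $\cC$ which generates $\cM_0/\varpi$. For the resulting filtration, $\gr(\cM_0/\varpi)$ is a coherent sheaf on the product of $\cP_s$ with an affine variety. By Serre's theorems, for large $a$ the sheaf $\cA^a\otimes\cC$ is globally generated and $H^1(\cA^a\otimes\gr(\cM_0/\varpi))=0$. Hence $H^1(\cA^a\otimes\cM_0/\varpi)=0$. Finitely many generating sections of $\cA^a\otimes\cC$ therefore lift to $\cA^a\otimes\cM_0$. They define a map $(\mathscr R\otimes\cA^{-a})^b\rightarrow\cM_0$, which is surjective by Nakayama's lemma.
\end{proof}

\subsection{Overholonomic modules}
We list the results that we use on a smooth formal scheme $\frX$. Here $H$ is a divisor of $\frX_s$ and $\cU=\frX\setminus H$.

\vskip5pt

(F1) For $H\subset H'$, the ring $\Dd\dg{H'}$ is flat over $\Dd\dg H$. A coherent $\Dd\dg H$-module which vanishes on $\cU$ is zero \cite[4.3.10--12]{Be1}. Consequently a coherent $\Dd\dg H$-module $\cE$ has no nonzero local section supported in $H$. If $\cE$ is also coherent over $\Dd$, then $\cE\dg H=\cE$.

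(F2) Let $i:\frY\rightarrow\frX$ be a closed immersion of smooth formal schemes. Then $i_+$ is an equivalence from coherent modules on $\frY$ to coherent modules on $\frX$ supported in $\frY$ \cite[5.3.3]{Be2}, \cite{HS3}. If the normal bundle is trivialized, $\cN$ is the subsheaf of $i_+\cN$ killed by the ideal of $\frY$, and it generates $i_+\cN$. The functor $i_+$ commutes with duality \cite{Vi} and with $\dg H$.

(F3) A coherent module $\cM$ is \emph{holonomic} if $\cE xt^j(\cM,\Dd)=0$ for $j\neq\dim\frX_s$. Coherent subquotients of holonomic modules are holonomic, and the duality $\bbD$ is an exact anti-involution on holonomic modules \cite{Ca2}.

(F4) \emph{Overholonomic} means overholonomic in the sense of \cite{Ca1} after any base change, as in \cite[2.1]{HS}. This property is local and implies holonomicity. It is preserved by $\bbD$, $\dg H$, smooth inverse images, kernels and cokernels \cite{Ca1,Ca4}.

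(F5) Let $X\subset\frX_s$ be closed, with $Y=X\setminus H$ smooth. A coherent module on $\cU$ is a \emph{convergent isocrystal on $Y$} if it is locally of the form $i_+\cN$, where $i$ lifts the inclusion of $Y$ and $\cN$ is $\cO_\Q$-coherent. This class is stable under coherent subquotients and duality. A coherent $\Dd\dg H$-module $\cE$ is \emph{overcoherent} if $(f^*\cE)\dg{H'}$ is coherent over $\Dd\dg{f^{-1}H}$ for all smooth morphisms $f$ and all divisors $H'\supset f^{-1}H$. By \cite{Ca3}, overconvergent isocrystals on $(Y,X)$ are equivalent to those coherent $\Dd\dg H$-modules $\cE$ for which $\cE|_\cU$ is a convergent isocrystal on $Y$, and both $\cE$ and its $\Dd\dg H$-linear dual $\bbD_H\cE$ are overcoherent. We identify the two categories. In particular, convergent isocrystals are overcoherent.

(F6) Let $\cM\neq0$ be overholonomic. On a suitable open subset of $\frX$ meeting $\Supp\cM$, this support is smooth and irreducible, and $\cM$ is a convergent isocrystal on it \cite{Ca2,Ca4}.

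\vskip5pt

A $\Dd_\lambda\dg H$-module on $\cP$ is a family of untwisted modules on the charts. They are glued after tensoring with the convergent rank one isocrystals $\cO_\Q\cdot\prod u_i^{a_i}$. Such a tensor product preserves coherence and commutes with inverse images and with $\dg H$. It commutes with duality, up to replacing $a_i$ by $-a_i$. So all the properties above may be defined for twisted modules chart by chart, and (F1)--(F6) remain valid, with $\bbD$ exchanging $\lambda$ and $-\lambda$. This defines in particular \emph{$\lambda$-twisted overconvergent isocrystals} on $(Y,X)$.

The next lemma shows that an irreducible isocrystal is also irreducible as a $\Dd_\lambda\dg H$-module, even if $X$ is singular.

\begin{lemma}\label{subisoc}
A coherent $\Dd_\lambda\dg H$-submodule $\cN$ of a twisted overconvergent isocrystal $\cE$ on $(Y,X)$ is a twisted overconvergent isocrystal.
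\end{lemma}
\begin{proof}
The question is local, so we may ignore the twist. We claim that a coherent submodule $\cN$ of an overcoherent $\Dd\dg H$-module $\cE$ is overcoherent as soon as $\cN|_\cU$ is. The claim implies the lemma. Indeed, it applies to $\cN\subset\cE$. By (F1) and (F3) the sequence $0\rightarrow\bbD_H(\cE/\cN)\rightarrow\bbD_H\cE\rightarrow\bbD_H\cN\rightarrow0$ is exact. The claim applies to its first term, so its last term is overcoherent too.

The hypotheses of the claim are stable under smooth inverse image. We may thus work on an affine $\cV$, where $H$ has an equation $h$, and must show that $\cF=\cN\dg{H'}$ is coherent over $\Dd\dg H$. By hypothesis, $\cF|_\cU$ is a coherent $\Dd_\cU$-module. Let $s_1,\dots,s_b$ generate its sections over $\cU$. We first replace them by sections which extend to $\cV$.

Write $\cF=\varinjlim\cF^{(m)}$, with $\cF^{(m)}$ coherent over $(\widehat\cB^{(m)}(H')\widehat\otimes\widehat\sD^{(m)})_\Q$. The spaces $F_m=\Gamma(\cU,\cF^{(m)})$ and $D_m=\Gamma(\cU,\widehat\sD^{(m)}_\Q)$ are Banach spaces. Elements $h^{-c}s$ with $s\in\Gamma(\cV,\cF^{(m)})$ are dense in $F_m$. Fix $m$ and representatives $s_i\in F_m$. For $m'\geq m$ consider the Banach space
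$$Z_{m'}=\Big\{(s,Q_1,\dots,Q_b)\in F_m\times D_{m'}^b\ \Big|\ s=\sum Q_js_j\text{ in }F_{m'}\Big\}.$$
The images of the projections $Z_{m'}\rightarrow F_m$ cover $F_m$. By Baire's theorem and the open mapping theorem, one of these projections is surjective and open. Hence we can write $s_i=h^{-c}s_i'+\sum_jQ_{ij}s_j$, with $s_i'\in\Gamma(\cV,\cF)$ and $\|Q_{ij}\|<1$ in $D_{m'}$. The matrix $1-(Q_{ij})$ is invertible, so the $s'_i$ generate $\cF|_\cU$.

Let $\cF'\subset\cF$ be the $\Dd\dg H$-submodule generated by the $s_i'$. It is coherent, since it lies in the coherent $\Dd\dg H$-module $\cE\dg{H'}$. The subsheaf $\cF/\cF'$ of $\cE\dg{H'}/\cF'$ is supported in $H$. By (F1), $\cF=\cF'$.
\end{proof}

\subsection{Intermediate extensions}
Since $\cP_s$ is projective, every dense open subset of an irreducible closed $X\subset\cP_s$ contains a nonempty one of the form $X\setminus H$. It is therefore enough to consider these.

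\begin{dfn}\label{pairs}
A \emph{$\lambda$-pair} $(Y,\cE)$ is given by an irreducible closed $X\subset\cP_s$, a divisor $H\not\supset X$ such that $Y=X\setminus H$ is smooth, and an irreducible $\lambda$-twisted overconvergent isocrystal $\cE$ on $(Y,X)$ which is overholonomic as a $\Dd_\lambda$-module. Two pairs are \emph{equivalent} if $X=X'$ and $\cE\dg{H''}\simeq\cE'\dg{H''}$ for some divisor $H''\supset H\cup H'$ not containing $X$.
\end{dfn}

Let $v$ be the immersion of $(Y,X)$ into $\cP_s$. Then $v_+\cE$ is $\cE$ viewed as a $\Dd_\lambda$-module, and $v_!\cE=\bbD((\bbD\cE)\dg H)$. Dualizing $\bbD\cE\rightarrow(\bbD\cE)\dg H$ gives a map $v_!\cE\rightarrow v_+\cE$. Following \cite{AC}, we put
$$\cL(Y,\cE):=v_{!+}\cE:={\rm im}(v_!\cE\rightarrow v_+\cE).$$

\begin{prop}\label{interext}
The module $\cL=\cL(Y,\cE)$ is overholonomic and irreducible. Its support is $X$, and $\cL\dg H=\cE$.
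\end{prop}
\begin{proof}
Overholonomicity follows from (F4). The inclusion $\cL\subset\cE$ is an equality on $\cU$, which gives the last two assertions by (F1). Let $\cN\subset\cL$ be a nonzero coherent submodule. By (F1), $\cN\dg H$ is a nonzero submodule of $\cE$. It equals $\cE$ by Lemma \ref{subisoc}. Thus $\cL/\cN$ is a quotient of $v_!\cE$ supported in $H$. By (F3), its dual is a submodule of $(\bbD\cE)\dg H$ supported in $H$. Hence $\cL/\cN=0$.
\end{proof}

\subsection{A classification result}

\begin{lemma}\label{restrict}
Let $\cM$ be an irreducible overholonomic $\Dd_\lambda$-module and $H$ a divisor not containing $\Supp\cM$.
\begin{enumerate}
\item[(i)] If $\cM'$ is irreducible and coherent, and $\cM'\dg H\simeq\cM\dg H$, then $\cM'\simeq\cM$.
\item[(ii)] Suppose that $Y=\Supp\cM\setminus H$ is smooth and irreducible, and that $\cM|_\cU$ is a convergent isocrystal on $Y$. Then $(Y,\cM\dg H)$ is a $\lambda$-pair with intermediate extension $\cM$.
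\end{enumerate}
\end{lemma}
\begin{proof}
The module $\cE=\cM\dg H$ is overholonomic, hence coherent over $\Dd_\lambda$. The maps from $\cM$ and $\cM'$ to $\cE$ are nonzero, hence injective. Their images agree on $\cU$, so they have nonzero intersection and coincide. This proves (i).

In (ii), both $\cE$ and $\bbD_H\cE=(\bbD\cM)\dg H$ are overcoherent by (F4). So $\cE$ is a twisted overconvergent isocrystal. Let $\cN\subset\cE$ be a nonzero subobject. By Lemma \ref{serre} there is a nonzero map $\Dd_\lambda\otimes\cA^{-a}\rightarrow\cN$. Its image is a coherent $\Dd_\lambda$-submodule of $\cE$ which is nonzero on $\cU$. It therefore meets $\cM$, and so contains $\cM$. Thus $\cN=\cE$, and $\cE$ is irreducible. Finally $\cL(Y,\cE)\simeq\cM$ by (i).
\end{proof}

\begin{thm}\label{sheaves}
For every $\lambda\in\Lambda_p$, the map $(Y,\cE)\mapsto\cL(Y,\cE)$ is a bijection from equivalence classes of $\lambda$-pairs to isomorphism classes of irreducible overholonomic $\Dd_\lambda$-modules.
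\end{thm}
\begin{proof}
Equivalent pairs give isomorphic modules, by Lemma \ref{restrict}(i) applied to $H''$. If two pairs give isomorphic modules, then Prop. \ref{interext} shows that they are equivalent, with $H''=H\cup H'$. Surjectivity follows from (F6) and Lemma \ref{restrict}(ii).
\end{proof}

Remark: Suppose that Frobenius lifts to $\fro$ and that $(q-1)\lambda\in\Lambda$ for a power $q$ of $p$. A Frobenius structure on a $\lambda$-twisted object $\cE$ is an isomorphism $F_q^*\cE\simeq\cE((q-1)\lambda)$. On each chart it is an ordinary Frobenius structure. Hence a twisted isocrystal with Frobenius structure is overholonomic \cite{CT,Ca3}. Moreover, $F_q^*$ is an equivalence which commutes with $\dg H$. By Lemma \ref{restrict}(i), $\cL(Y,\cE)$ admits a Frobenius structure if and only if $\cE$ does. So our bijections restrict to the objects which admit a Frobenius structure.

\section{The centre of the crystalline distribution algebra}

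\subsection{Crystalline distribution algebras}
Let $t_1,\dots,t_N\in\fro[G]$ be coordinates at the unit section, and let $\xi^{[\ui]}$ be the basis of $\Dist(G)$ dual to the monomials $t^{\ui}$. The $\xi^{[\ui]}$ with $|\ui|\leq n$ span the lattice $\Dist_n(G)$ in the $n$-th step $U_n(\frg)$ of the usual filtration. For $r\geq1$ put
$$\Big\|\sum a_{\ui}\xi^{[\ui]}\Big\|_r=\max|a_{\ui}|r^{|\ui|},\qquad\|\cdot\|=\|\cdot\|_1 .$$
These norms are submultiplicative, since $\Dist(G)$ is a filtered ring. Let $D_r$ be the completion of $U(\frg)$ for $\|\cdot\|_r$. The algebra $D^{(m)}(G)$ has the basis $\lfloor\ui/p^m\rfloor!\,\xi^{[\ui]}$, and therefore
$$\DG=\varinjlim_m\widehat D^{(m)}(\GG)_\Q=\bigcup_{r>1}D_r,$$
cf. \cite{HS1}. We give $K[G]$ the norm with unit ball $\fro[G]$. By continuity, $\DG$ pairs with $K[G]$ and acts on each $V_\nu$. An element of $\DG$ is determined by its values on the $t^{\ui}$, and $K[G]$ is spanned by the matrix coefficients of the $V_\nu$. Hence
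\begin{equation}\label{faithful}
\DG\longrightarrow\prod_{\nu\ \rm dominant}\End_K(V_\nu)\quad\text{is injective.}
\end{equation}

Identify $\Lambda_p$ with $\Z_p^l$. For a continuous function with Mahler expansion $\phi=\sum a_{\ui}\binom{x}{\ui}$, put $\|\phi\|_r=\sup|a_{\ui}|r^{|\ui|}$. Then $\|\phi\|=\|\phi\|_1$ is the supremum norm. We use two facts due to Amice \cite{Am}. First, $\phi$ is locally analytic if and only if $\|\phi\|_r<\infty$ for some $r>1$. Second, let $A_h$ be the ring of functions given on each coset $x_0+p^h\Lambda_p$ by a restricted power series in $(x-x_0)/p^h$ with coefficients in $\fro$. Then $A_h$ is bounded for $\|\cdot\|_r$, for some $r>1$ depending on $h$.

\subsection{An estimate for the Harish-Chandra isomorphism}
For an algebraic representation $V$ of $G_K$, let $v\mapsto v^\natural$ be the equivariant projection onto $V^G$. Let $h_0$ be the maximum of $1$ and the numbers $\langle\rho,\beta^\vee\rangle$, $\beta\in\Phi^+$.

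\begin{lemma}\label{reynolds}
Let $V$ be of finite dimension, normed by a $G$-stable lattice. Suppose that $|\langle\xi,\beta^\vee\rangle|\leq n$, for the real absolute value, for all weights $\xi$ of $V$ and all roots $\beta$. Then $\|v^\natural\|\leq(n+h_0)^d\|v\|$ for all $v\in V$.
\end{lemma}
\begin{proof}
The lattice is the sum of its weight components, so we may assume that $v$ has weight zero. On the zero weight space, $\natural$ is the projection onto the vectors killed by $\frn^+$ along $\frn^-V$. Let $e_\beta,f_\beta,h_\beta$ come from a Chevalley basis. By \cite{AST}, this projection is the product, in a normal ordering of $\Phi^+$, of the operators
$$\Pi_\beta=\sum_{j\geq0}\frac{(-1)^j}{j!}\,f_\beta^je_\beta^j\,\prod_{i=1}^j\big(h_\beta+\langle\rho,\beta^\vee\rangle+i\big)^{-1}.$$
On the zero weight space we have
$$\Pi_\beta=\sum_{j=0}^{n}(-1)^j\binom{j+\langle\rho,\beta^\vee\rangle}{j}^{-1}\frac{f_\beta^j}{j!}\,\frac{e_\beta^j}{j!}.$$
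The divided powers preserve the lattice. A power of $p$ which divides a binomial coefficient $\binom aj$, $0\le j\le a$, $a\geq 1$, is at most $a$. So each of the $d$ factors has norm at most $n+h_0$.
\end{proof}

The Harish-Chandra isomorphism $\HC:Z(\frg)\rightarrow K[\frt^*]^W$ is given by $\HC(z)(\lambda)=\theta_\lambda(z)$. It identifies $Z(\frg)\cap U_n(\frg)$ with the invariant polynomials of degree at most $n$. Below, $C$ denotes constants which depend only on $G$.

\begin{prop}\label{estimate}
For $z\in Z(\frg)\cap U_n(\frg)$, one has
$$\|\HC(z)\|\leq\|z\|\leq C(n+1)^d\,\|\HC(z)\|.$$
\end{prop}
\begin{proof}
The ring $\Dist(G)$ preserves a lattice in each $V_\nu$, and the dominant weights are dense in $\Lambda_p$. This gives the first inequality.

Let $G$ act on $K[G]$ by conjugation. Choose a finite-dimensional subrepresentation containing $1,t_1,\dots,t_N$. The span of its $n$-fold products contains every $f=t^{\ui}$ with $|\ui|\leq n$, and its weights are bounded linearly in $n$. By Lemma \ref{reynolds}, $\|f^\natural\|\leq C(n+1)^d$. Write $f^\natural=\sum c_\nu\ch V_\nu$. The restrictions of the characters to $T$ are unitriangular over $\Z$ with respect to the orbit sums. Therefore $|c_\nu|\leq\|f^\natural\|$. Since $z$ is an invariant linear form on $K[G]$,
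$$z(f)=z(f^\natural)=\sum_\nu c_\nu\,\dim V_\nu\cdot\HC(z)(\nu).$$
The second inequality follows, because $\|z\|=\max_{|\ui|\leq n}|z(t^{\ui})|$.
\end{proof}

\begin{thm}\label{centre}
There is a unique algebra isomorphism
$$\zeta:C^{\rm an}(\Lambda_p,K)^W\car Z(\DG)$$
such that $\zeta(\phi)$ acts on $V_\nu$ by $\phi(\nu)$. It extends $\HC^{-1}$. For $1<r'<r$ there is a constant $C_{r,r'}$ with $\|\zeta(\phi)\|_{r'}\leq C_{r,r'}\|\phi\|_r$.
\end{thm}
\begin{proof}
Let $\phi$ be invariant, with $\|\phi\|_r<\infty$. Group its Mahler expansion by degree and average each group over $W$. This gives $\phi=\sum\phi_n$, where $\phi_n$ is an invariant polynomial of degree at most $n$ and $\|\phi_n\|\leq Cr^{-n}\|\phi\|_r$. By Prop. \ref{estimate},
$$\|\HC^{-1}(\phi_n)\|_{r'}\leq C(n+1)^d(r'/r)^n\|\phi\|_r .$$
So $\zeta(\phi)=\sum\HC^{-1}(\phi_n)$ converges in $D_{r'}$ and satisfies the stated bound. It acts on $V_\nu$ by $\phi(\nu)$. By \eqref{faithful}, it is determined by this property, it is central, and $\zeta$ is a homomorphism. The density of the dominant weights shows that $\zeta$ is injective.

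Let $z$ be central. Write $z=\sum u_n$, with $u_n\in U_n(\frg)$ and $\|u_n\|r^n\rightarrow0$ for some $r>1$. For the adjoint action, Lemma \ref{reynolds} gives $\|u_n^\natural\|\leq C(n+1)^d\|u_n\|$. Hence $\phi=\sum\HC(u_n^\natural)$ is invariant and locally analytic. The elements $u_n$ and $u_n^\natural$ have the same trace on $V_\nu$. So the scalars by which $z$ and $\zeta(\phi)$ act on $V_\nu$ agree, and $z=\zeta(\phi)$.
\end{proof}

\subsection{Infinitesimal characters}

\begin{thm}\label{quillen}
Let $M$ be any irreducible $\DG$-module. There is a unique $\lambda\in\Lambda_p^+$ such that each $\zeta(\phi)$ acts on $M$ by $\phi(\lambda)$. In particular, $M$ has infinitesimal character $\theta_\lambda$.
\end{thm}
\begin{proof}
A central element acts on $M$ either by zero or bijectively. In particular, if $\Omega\subset\Lambda_p$ is open, closed and $W$-stable, then $\zeta(1_\Omega)$ acts by $0$ or $1$. The sets $\Omega$ for which it acts by $1$ form an ultrafilter of open and closed subsets of the profinite space $\Lambda_p/W$. So they are exactly those which contain a certain orbit $W\cdot\lambda$.

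It remains to see that $\zeta(\phi)M=0$ if $\phi(\lambda)=0$. Suppose not, and take $0\neq x\in M$. Then $\zeta(\phi)x\neq0$, so $x=u\zeta(\phi)x$ for some $u\in D_r$, $r>1$. After rescaling $u$ and $\phi$, we may assume $\|u\|_r<1$. Put $\Omega=W\cdot\lambda+p^h\Lambda_p$ and $\psi=1_\Omega\phi$. As $\phi$ vanishes on $W\cdot\lambda$, we have $\psi\in A_h$ for large $h$. Then all powers of $\psi$ lie in $A_h$. By Thm. \ref{centre}, the powers of $\zeta(\psi)$ are bounded in $D_{r'}$ for some $1<r'<r$. Hence $(u\zeta(\psi))^n=u^n\zeta(\psi)^n$ tends to zero in $D_{r'}$, and $1-u\zeta(\psi)$ is invertible. But this element kills $x$, a contradiction.
\end{proof}

\section{Localization theory on the flag variety}

Throughout this section, $\lambda\in\Lambda_p^+$.

\subsection{The localization theorem}
We recall the theorem of Beilinson and Bernstein \cite{BB} for the generic fibre $\sD_{\lambda,K}$ of $\sD_\lambda^{(m)}$. Its ring of global sections is $U(\frg)_{\theta_\lambda}$. Its quasi-coherent modules have no higher cohomology, and they are generated by global sections if $I(\lambda)=\varnothing$. The regular case of the following theorem, for $\cS$ a point, is due to \cite{NH,HS2,SA1}.

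\begin{thm}\label{localization}
Let $\cM$ be a coherent $\Dd_\lambda$-module on $\cS\times\cP$, with $\cS$ smooth and affine.
\begin{enumerate}
\item[(a)] One has $H^i(\cS\times\cP,\cM)=0$ for $i>0$.
\item[(b)] If $I(\lambda)=\varnothing$, then $\cM$ is generated by finitely many global sections.
\item[(c)] The ring $\DG_{\theta_\lambda}$ is isomorphic to $H^0(\cP,\Dd_\lambda)$, and it is nonzero and coherent. The functor $H^0(\cP,-)$ preserves coherence. The functor $\Loc(M)=\Dd_\lambda\otimes_{\DG}M$ is right inverse to it on coherent modules, and quasi-inverse if $I(\lambda)=\varnothing$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider $\cF=\sD^{(m)}_\lambda\otimes\cA^{-a}$ on the scheme $P$. By \ref{twisted}, $\gr\cF$ is a coherent sheaf on $P\times\Spec\gr D^{(m)}(G)$. So its cohomology is finitely generated over $\gr D^{(m)}(G)$. By the spectral sequence of the filtration, each $H^i(P,\cF)$ is finitely generated over the noetherian ring $D^{(m)}(G)$. In particular, its $p$-power torsion is bounded. For $i>0$ it is a torsion module, by \cite{BB}.

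Let $C^\bullet$ be the \v Cech complex of $\cF$ for the cover $(U_w)$, and let $R=\Gamma(\cS,\widehat\sD^{(m)}_\cS)$. The cohomology of $\widehat\sD^{(m)}_\lambda\otimes\cA^{-a}$ on $\cS\times\cP$ is computed by the $p$-adic completion of $R\otimes_\fro C^\bullet$. The terms of $R\otimes C^\bullet$ are flat over $\fro$, and its cohomology groups $R\otimes H^i(P,\cF)$ have bounded torsion. For such a complex, completion commutes with cohomology. Now invert $p$ and pass to the limit over $m$. We find that $\cF_a:=\Dd_\lambda\otimes\cA^{-a}$ has no higher cohomology on $\cS\times\cP$, and that
\begin{equation}\label{sections}
H^0(\cP,\cF_a)=\DG\otimes_{U(\frg)}H^0(P_K,\sD_{\lambda,K}\otimes\cA^{-a}).
\end{equation}

By Lemma \ref{serre}, $\cM$ is a quotient of some $\cF_a^b$, with coherent kernel. Part (a) follows by descending induction on $i$. If $I(\lambda)=\varnothing$, then $\sD_{\lambda,K}\otimes\cA^{-a}$ is generated by finitely many global sections. So is its extension of scalars $\cF_a$, which proves (b).

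For $a=0$, formula \eqref{sections} is the isomorphism in (c). The modules \eqref{sections} are finitely presented, and $H^0$ is exact. Hence $H^0(\cP,\cM)$ is finitely presented for coherent $\cM$, and $H^0(\cP,\Loc(M))=M$ for finitely presented $M$. The kernel of a map of finitely presented modules is then $H^0$ of a coherent sheaf, so the ring is coherent. If $I(\lambda)=\varnothing$, then $\cM$ has a global finite presentation by (b), and so $\Loc(H^0(\cP,\cM))=\cM$.
\end{proof}

\subsection{Translation functors}
When $\lambda$ is singular, $\Loc$ need not preserve irreducibility. We do not have a noetherian property at our disposal, so even the existence of an irreducible coherent quotient needs an argument.

\begin{lemma}\label{killed}
Let $\mu\in\Lambda_p^+$, let $L$ be a coherent $\DG_{\theta_\mu}$-module, and let $J\subset U(\frg)$ be a two-sided ideal. Then $L[J]=\{x\in L\mid Jx=0\}$ is a coherent submodule of $L$.
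\end{lemma}
\begin{proof}
Call a $\DG$-module \emph{good of length $\leq n$} if it has a filtration in $n$ steps whose quotients are coherent modules over rings $\DG_{\theta_\xi}$, $\xi\in\Lambda_p^+$. Let $f:M\rightarrow M_1$ be a map of good modules. Then its kernel and cokernel are good, of length at most that of $M$ and $M_1$ respectively. If both lengths are one, this follows from Thm. \ref{localization}(c), since $f=0$ when the two characters differ. If $M$ has length one, choose a good submodule $M_1'\subset M_1$ of smaller length with quotient of length one, and use induction for $f^{-1}(M_1')\rightarrow M_1'$. In general, let $M'$ be the first step of $M$, and use induction for $M/M'\rightarrow M_1/f(M')$.

Let $E$ be a finite-dimensional algebraic representation of $G_K$, and write $U=U(\frg)$. The comultiplication and the antipode respect $\Dist(G)$ and its filtration. So the homomorphism $U\rightarrow\End(E)\otimes U$ is continuous for all norms $\|\cdot\|_r$. The same holds for the standard isomorphism $U\otimes E\rightarrow E\otimes U$, $u\otimes e\mapsto u(e\otimes1)$, and for its inverse. It follows that $E\otimes L$ is a $\DG$-module and that
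$$E\otimes\DG_{\theta_\mu}=\DG\otimes_U(E\otimes U_{\theta_\mu}).$$
By Kostant's theorem \cite{Kos}, $E\otimes U_{\theta_\mu}$ is killed by a product of ideals $\ker\theta_{\mu+\xi}$, where the $\xi$ are weights of $E$. It is finitely generated over $U$. Moreover $\DG$ is flat over $U$, since $\widehat D^{(m)}(\GG)$ is flat over the noetherian ring $D^{(m)}(G)$. Hence $E\otimes\DG_{\theta_\mu}$ is good. A presentation of $L$ shows that $E\otimes L$ is good.

Now choose a finite-dimensional subspace $V\subset J$, stable under the adjoint action, which generates $J$ as a left ideal. Let $(v_i)$ be a basis of $V$. Then $L[J]$ is the kernel of
$$L\longrightarrow V^*\otimes L,\qquad x\longmapsto\sum v_i^*\otimes v_ix .$$
The analogous map for $U$ in place of $L$ is $U$-linear. By continuity and functoriality, the displayed map is $\DG$-linear. Its kernel is therefore good of length at most one.
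\end{proof}

Put $\mu=\lambda+2\rho$, so that $\mu\in\Lambda_p^+$ and $I(\mu)=\varnothing$. By Thm. \ref{localization}, the functor
$$\cM\longmapsto L_\cM:=H^0(\cP,\cM(2\rho))$$
is an equivalence from coherent $\Dd_\lambda$-modules to coherent $\DG_{\theta_\mu}$-modules.

Let $\nu\in\Lambda$ be dominant, and let $E$ be the irreducible representation with extremal weight $\nu-2\rho$. For a $U(\frg)_{\theta_\mu}$-module $L$, the translate $T_\nu L$ is the generalized $\theta_{\lambda+\nu}$-eigenspace of $E\otimes L$. We recall two results of Jantzen \cite[2.9, 2.11]{Ja}. Here $L(w\cdot\mu)$ is the irreducible module of highest weight $w\cdot\mu$.

\vskip5pt

(J1) The only weight $\xi$ of $E$ with $\mu+\xi\in W\cdot(\lambda+\nu)$ is $\xi=\nu-2\rho$.

(J2) For $w\in W$, one has $T_\nu L(w\cdot\mu)=0$ if and only if there is $\beta\in\Phi^+$ with $\langle\lambda+\nu+\rho,\beta^\vee\rangle=0$ and $w\beta\in\Phi^+$.

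\begin{lemma}\label{ideal}
There is a two-sided ideal $J_\nu\subset U(\frg)$ such that, for all $U(\frg)_{\theta_\mu}$-modules $L$, one has $T_\nu L=0$ if and only if $J_\nu L=0$. Moreover $H^0(\cP,\cM(\nu))\simeq T_\nu L_\cM$ for every coherent $\Dd_\lambda$-module $\cM$.
\end{lemma}
\begin{proof}
By Kostant's theorem, there is $z\in Z(\frg)$ which acts on $E\otimes L$ as the projection onto $T_\nu L$, for all $L$. Take for $J_\nu$ the ideal generated by the matrix entries of the image of $z$ in $\End(E)\otimes U(\frg)$.

The second assertion is proved as in \cite{BB}. The bundle $E\otimes\cO_{P_K}$ has an equivariant filtration with quotients $\cO(\xi)$, where $\xi$ runs through the weights of $E$. So the sheaf of $\frg$-modules $E\otimes\cM(2\rho)$ is filtered with quotients $\cM(2\rho+\xi)$, on which $Z(\frg)$ acts by $\theta_{\mu+\xi}$. By (J1), its generalized $\theta_{\lambda+\nu}$-eigensheaf is $\cM(\nu)$. Now take global sections.
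\end{proof}

\begin{prop}\label{simples}
The functor $H^0(\cP,-)$ induces a bijection from isomorphism classes of irreducible coherent $\Dd_\lambda$-modules with nonzero global sections to isomorphism classes of finitely presented irreducible $\DG_{\theta_\lambda}$-modules.
\end{prop}
\begin{proof}
Let $\cM$ be irreducible. A nonzero global section defines a surjection $\Dd_\lambda\rightarrow\cM$. By exactness it generates $H^0(\cP,\cM)$. So this module is irreducible or zero.

Conversely, let $M$ be irreducible and finitely presented, and put $\cM=\Loc(M)$. This sheaf is generated by $H^0(\cP,\cM)=M$. Hence a coherent submodule $\cN\subset\cM$ is proper if and only if $H^0(\cP,\cN)=0$. By Lemma \ref{ideal}, this means $L_\cN\subset L_\cM[J_0]$. By Lemma \ref{killed}, there is therefore a largest proper coherent submodule. The quotient by it is irreducible and has global sections $M$. Any irreducible coherent sheaf with global sections $M$ is a quotient of $\cM$, so it is isomorphic to this one.
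\end{proof}

Since $\ker\theta_\lambda$ is finitely generated, finite presentation over $\DG_{\theta_\lambda}$ and over $\DG$ are the same condition. This completes the proof of Theorem 1.

\begin{lemma}\label{onewall}
Let $\cM$ be an irreducible coherent $\Dd_\lambda$-module with $H^0(\cP,\cM)=0$. There is $\alpha\in I(\lambda)$ such that $H^0(\cP,\cM(\nu))=0$ for all dominant $\nu\in\Lambda$ with $\langle\nu,\alpha^\vee\rangle=0$.
\end{lemma}
\begin{proof}
The $\DG$-module $L=L_\cM$ is irreducible. Its annihilator $\mathfrak p$ in $U(\frg)$ is a prime ideal. Indeed, if $JJ'L=0$ and $J'L\neq0$, then $L[J]\neq0$, and $L[J]=L$ by Lemma \ref{killed}.

Over an algebraic closure $\overline K$, every prime ideal containing $\ker\theta_\mu$ is primitive \cite[8.5.7]{Di}, and is the annihilator of some $L(w\cdot\mu)$ by Duflo's theorem \cite{Du}. An ideal of $U(\frg)\otimes\overline K$ which is maximal among those meeting $U(\frg)$ in $\mathfrak p$ is prime. It follows that $\mathfrak p$ is the annihilator in $U(\frg)$ of some $L(w\cdot\mu)$. By Lemma \ref{ideal},
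$$H^0(\cP,\cM(\nu))=0\iff J_\nu\subset\mathfrak p\iff T_\nu L(w\cdot\mu)=0 .$$
For $\nu=0$, (J2) gives a root $\beta$ which is a sum of elements of $I(\lambda)$ and satisfies $w\beta\in\Phi^+$. Then $w\alpha\in\Phi^+$ for some $\alpha\in I(\lambda)$. By (J2) again, this $\alpha$ has the required property.
\end{proof}

\subsection{Fibrations in projective lines}
Let $\cS$ be smooth and affine, and let $\pi:\cS\times\hP\rightarrow\cS$ be the projection. We call a section of a $\Dd$-module \emph{horizontal} if it is killed by the vector fields tangent to the fibres of $\pi$.

\begin{lemma}\label{line}
For a coherent $\Dd$-module $\cN$ on $\cS\times\hP$, the following are equivalent:
\begin{enumerate}
\item[(i)] $H^0(\cN(-1))=0$;
\item[(ii)] $\cN$ is generated by finitely many horizontal global sections.
\end{enumerate}
If they hold, the support of $\cN$ is a union of fibres of $\pi$. So is the largest open subset on which $\cN$ is $\cO_\Q$-coherent.
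\end{lemma}
\begin{proof}
We use Thm. \ref{localization} for ${\rm SL}_2$ and the weights $0$ and $-1$. It shows that $\cN$ is generated by global sections and that $\cN\mapsto H^0(\cN(-1))$ is exact.

The derivative of a global section along the fibres lies in $H^0(\cN(-2))$, which embeds into $H^0(\cN(-1))^2$. So (i) implies (ii). Let $\cQ=\pi^*\Dd_\cS$ be the transfer module. It is the quotient of $\Dd$ by the left ideal generated by the vector fields tangent to the fibres. It satisfies $H^0(\cQ)=\Gamma(\cS,\Dd_\cS)$ and $H^0(\cQ(-1))=0$. Condition (ii) says that $\cN$ is a quotient of some $\cQ^b$, and so it implies (i).

In this case the kernel of $\cQ^b\rightarrow\cN$ satisfies (i) as well. So $\cN$ has a presentation $\cQ^{b'}\rightarrow\cQ^b$, given by a matrix over $\Gamma(\cS,\Dd_\cS)$. In other words, $\cN=\pi^*\cN'$ with $\cN'$ coherent on $\cS$. Let $x$ be a closed point near which $\cN$ is zero (resp. $\cO_\Q$-coherent). These properties may be tested after a finite unramified extension of $\fro$. So we may assume that $x$ lies on a constant section $t=t_0$ of $\pi$, where $t$ is an affine coordinate. The presentation gives $\cN/(t-t_0)\cN=\cN'$. Hence $\cN'$ is zero (resp. $\cO_\Q$-coherent) near $\pi(x)$. The same then holds for $\pi^*\cN'$ near the whole fibre.
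\end{proof}

The next two propositions concern only the sheaf $\Dd_\lambda$. This sheaf does not change if we replace $G$ by the simply connected cover of its derived group, and we do so in the proofs. Then $\rho$ and the fundamental weights $\omega_\beta$ lie in $\Lambda$. For $\beta\neq\alpha$, the bundle $\cO(\omega_\beta)$ comes from $G/P_\alpha$. Call an affine open $\cS$ in the completion of $G/P_\alpha$ \emph{small} if these bundles are trivial on $\cS$ and $\pi_\alpha^{-1}\cS\simeq\cS\times\hP$, with $\cO(\rho)\simeq\cO(1)$. Small opens form a basis of the topology.

If $\alpha\in I(\lambda)$, then $\lambda+\rho$ is a $\Z_p$-combination of the $\omega_\beta$ with $\beta\neq\alpha$. So $\cM(\rho)$ is an untwisted module over each small $\cS$. Its connections along the fibres glue to a map $\nabla:\cM(\rho)\rightarrow\cM(\rho-\alpha)$, since the relative cotangent bundle of $\pi_\alpha$ is $\cO(-\alpha)$.

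\begin{prop}\label{vanishing}
An irreducible coherent $\Dd_\lambda$-module $\cM$ satisfies $H^0(\cP,\cM)=0$ if and only if the sheaf $\pi_{\alpha*}\cM$ is zero for some $\alpha\in I(\lambda)$.
\end{prop}
\begin{proof}
One direction is clear. For the other, take $\alpha$ as in Lemma \ref{onewall}. Let $\nu$ be a large multiple of $\rho-\omega_\alpha$. Then $\nu+\alpha-\rho$ is dominant, so $\cO(\rho-\alpha)$ is a subbundle of some $\cO(\nu)^b$. Hence $H^0(\cP,\cM(\rho-\alpha))=0$, and all global sections of $\cM(\rho)$ are horizontal. They generate $\cM(\rho)$ by Thm. \ref{localization}(b). Lemma \ref{line} now gives $H^0(\pi_\alpha^{-1}\cS,\cM)=0$ for all small $\cS$.
\end{proof}

\subsection{The classification of overholonomic modules}

\begin{prop}\label{degenerate}
A $\lambda$-pair $(Y,\cE)$ is degenerate if and only if $H^0(\cP,\cL(Y,\cE))=0$.
\end{prop}
\begin{proof}
Write $\cL=\cL(Y,\cE)$ and $X=\overline Y$. Suppose first only that $X$ is a union of fibres of $\pi_\alpha$, with $\alpha\in I(\lambda)$. Any dense open subset of $\pi_\alpha(X)$ contains a nonempty set $\cS_s\cap\pi_\alpha(X)$, with $\cS$ small, which lifts to a smooth closed $\cS_1\subset\cS$ with trivial normal bundle. By (F2),
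\begin{equation}\label{kash}
\cL(\rho)|_{\cS\times\hP}=i_+\cN
\end{equation}
for a coherent module $\cN$ on $\cS_1\times\hP$. Here $\cN$ is a generating subsheaf of $i_+\cN$, compatibly with the connections along the fibres.

Assume that the pair is degenerate. By Thm. \ref{sheaves}, we may assume that $Y$ is a union of fibres of $\pi_\alpha$. Choose $\cS_1$ with special fibre in $\pi_\alpha(Y)$. Then $\cN$ is given by a vector bundle with connection on the smooth rigid space $\cS_{1,K}\times\bbP^1$. In characteristic zero, a bundle with connection on a projective line is trivial. So a section of $\cN(-1)$ vanishes on every fibre, and is zero. By Lemma \ref{line}, $\cN$ is generated by horizontal sections, and hence so is $i_+\cN$. The same lemma gives $H^0(\pi_\alpha^{-1}\cS,\cL)=0$. A nonzero global section would generate the irreducible module $\cL$, and so could not vanish on $\pi_\alpha^{-1}\cS$. Hence $H^0(\cP,\cL)=0$.

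Conversely, assume $H^0(\cP,\cL)=0$. By Prop. \ref{vanishing}, $\pi_{\alpha*}\cL=0$ for some $\alpha\in I(\lambda)$. By Lemma \ref{line}, $X$ is a union of fibres of $\pi_\alpha$. The module $\cN$ in \eqref{kash} satisfies $H^0(\cN(-1))=0$, and it is $\cO_\Q$-coherent on a nonempty open subset. By Lemma \ref{line}, it is $\cO_\Q$-coherent over a dense open subset $Y_0$ of $\pi_\alpha(X)$. Choose a divisor $H_0$ of $(G/P_\alpha)_s$ which contains $\pi_\alpha(X)\setminus Y_0$ but not $\pi_\alpha(X)$, and put $H'=\pi_\alpha^{-1}H_0$. By Lemma \ref{restrict}(ii), $(X\setminus H',\cL\dg{H'})$ is a $\lambda$-pair equivalent to $(Y,\cE)$. The variety $X\setminus H'$ is a union of fibres of $\pi_\alpha$.
\end{proof}

\begin{thm}\label{main}
Let $\lambda$ run through $\Lambda_p^+$, and let $(Y,\cE)$ run through the equivalence classes of nondegenerate $\lambda$-pairs. Then the modules $H^0(\cP,\cL(Y,\cE))$ are irreducible and pairwise non-isomorphic. They are exactly the irreducible geometrically overholonomic $\DG$-modules.
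\end{thm}
\begin{proof}
By Thm. \ref{quillen}, an irreducible module determines $\lambda$. For fixed $\lambda$, Prop. \ref{simples} identifies the modules in question with the irreducible overholonomic $\Dd_\lambda$-modules having nonzero global sections. By Thm. \ref{sheaves} and Prop. \ref{degenerate}, these correspond bijectively to the classes of nondegenerate $\lambda$-pairs.
\end{proof}

Example: For $G={\rm SL}_2$, the infinitesimal characters are indexed by $\Z_p$ modulo $\lambda\sim-2-\lambda$. Degenerate pairs exist only for $\lambda=-1$. There is exactly one class of them, given by $\cO(-1)$ on $\bbP^1_k$.

\section{Holonomic modules and the rank one case}

\subsection{A family of modules on the projective line}
Let $a\in\Z_p$, and consider the twisted sheaf $\Dd_a$ on $\hP$. We use the charts with coordinates $x$ and $y=1/x$. The operator $x\partial_x$ in the first chart corresponds to $a-y\partial_y$ in the second. Choose $\gamma\in\Z_p$ such that $\gamma\notin\Z$, $b:=a-\gamma\notin\Z$, and
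\begin{equation}\label{liouville}
\liminf_{n\rightarrow+\infty}|\gamma+n|^{1/n}=\liminf_{n\rightarrow+\infty}|\gamma-n|^{1/n}=0 .
\end{equation}
This is possible by Baire's theorem. Indeed, for each sign and each $n_0$, the set of $\gamma$ with $|\gamma\pm n|<n^{-n}$ for some $n\geq n_0$ is open and dense.

For $\eta\in\{p^2,p^4,p^6,\dots\}$ put
$$R_{\gamma,\eta}=x^2\partial_x-\gamma x+\eta,\qquad R'_\eta=y\partial_y-b-\eta y .$$
On the overlap of the charts, $R_{\gamma,\eta}=-xR'_\eta$. So these operators generate a left ideal of $\Dd_a$. Let $\cN_\eta$ be the quotient. Let $Z=\{0,\infty\}$, and let $\cK=\cO_\Q\dg Z\cdot x^\gamma$ be the twisted Kummer isocrystal, which is given by $y^b$ in the second chart.

\begin{prop}\label{family}
The modules $\cN_\eta$ are holonomic, irreducible and pairwise non-isomorphic. They have nonzero global sections, and $\cN_\eta\dg Z\simeq\cK$ for all $\eta$.
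\end{prop}
\begin{proof}
The sheaf $\Dd$ is flat on both sides over the sheaf of algebraic differential operators, cf. \cite[3.2]{HS}. So left and right multiplication by $R_{\gamma,\eta}$ and $R'_\eta$ are injective. Hence $\cN_\eta$ is holonomic, and $\bbD\cN_\eta$ is defined in the charts by the transposed operators.

Since $|\eta|<|p|^{1/(p-1)}$, the function $e^{\eta/x}$ is a unit of $\cO_\Q\dg Z$. We get a map
$$\cN_\eta\longrightarrow\cK,\qquad1\longmapsto x^\gamma e^{\eta/x}.$$
Outside $Z$, conjugation by $x^\gamma e^{\eta/x}$ turns it into the isomorphism $\Dd/\Dd\partial_x\simeq\cO_\Q$. By (F1), $\cN_\eta\dg Z\simeq\cK$. In particular, the global section $1$ is nonzero.

\vskip5pt

\emph{Irreducibility.} Outside $Z$, a coherent submodule of $\cN_\eta$ is zero or everything. If $\cN_\eta$ is reducible, it therefore has a nonzero coherent submodule or quotient supported in $Z$. By (F2) and (F3), $\cN_\eta$ or $\bbD\cN_\eta$ then has a nonzero map to the Dirac module at $0$ or at $\infty$. So it suffices to show that our operators and their transposes are injective on these modules.

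The Dirac module at $0$ consists of the polar parts $u=\sum_{n\geq1}u_nx^{-n}$ whose coefficients decay exponentially. The equation $R_{\gamma,\eta}u=0$ means that $(\gamma+n+1)u_{n+1}=\eta u_n$ for all $n\geq1$. For $n\geq2$ it gives
$$|u_n|=\frac{|\eta|^{n-1}|u_1|}{|(\gamma+2)\cdots(\gamma+n)|}\geq\frac{|\eta|^{n-1}|u_1|}{|\gamma+n|}.$$
By \eqref{liouville}, this forces $u_1=0$, and so $u=0$. The transpose of $R_{\gamma,\eta}$ is $-R_{-\gamma-2,-\eta}$. The same argument applies to it, by the other half of \eqref{liouville}. At $\infty$, the operator $R'_\eta$ and its transpose are conjugate, by the units $e^{\pm\eta y}$, to $y\partial_y-b$ and $-y\partial_y-1-b$. These act on each $y^{-n}$ by a nonzero scalar, because $b\notin\Z$.

\vskip5pt

\emph{Non-isomorphism.} Suppose that $\cN_{\eta'}\simeq\cN_\eta$ with $|\eta|\leq|p^2\eta'|$. In the first chart, the isomorphism sends $1$ to the class of an operator $Q=\sum q_i(x)\partial_x^i/i!$, where $q_i\in K\langle x\rangle$ and $\|q_i\|$ decays exponentially. Then $Q(x^\gamma e^{\eta/x})$ is a nonzero section of $\cK$ killed by $R_{\gamma,\eta'}$. So it equals $c\,x^\gamma e^{\eta'/x}$ for some $c\in K^\times$. For $s\in\Z_p$ put
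$$F(s)=x^{-s}Q(x^se^{\eta/x})=\sum_{i,j\geq0}q_i(x)\binom{s-j}{i}\frac{\eta^j}{j!}\,x^{-i-j}\ \in K\langle x,x^{-1}\rangle .$$
Thus $F(\gamma)=c\,e^{\eta'/x}$. On $\Z_p$ one has $|\binom si-\binom{s'}i|\leq i\,|s-s'|$. Hence $\|F(s)-F(s')\|\leq C|s-s'|$, with $C$ depending only on $Q$.

Let $\|f\|_-$ be the Gauss norm of the polar part of $f\in K\langle x,x^{-1}\rangle$. The operator $Q$ is bounded and preserves $K\langle x\rangle$. After enlarging $C$, we get for all integers $n\geq0$
$$\|x^nF(n)\|_-=\|Q(x^ne^{\eta/x})\|_-\leq C\sup_{j>n}|\eta^j/j!|\leq C|\eta/p|^n\leq C|p\eta'|^n .$$
On the other hand, the coefficient of $x^{-1}$ shows that $\|x^nF(\gamma)\|_-\geq|c|\,|\eta'|^{n+1}$. Therefore
$$|c|\,|\eta'|^{n+1}\leq C\max\big(|p\eta'|^n,\ |\gamma-n|\big)\qquad\text{for all }n\geq0 .$$
This contradicts \eqref{liouville}.
\end{proof}

\subsection{The general case}

\begin{thm}\label{counter}
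Suppose that $G$ is not a torus, and let $\lambda\in\Lambda_p^+$. There are a curve $X\simeq\bbP^1_k$ in $\cP_s$, a divisor $H\not\supset X$, a $\lambda$-twisted overconvergent isocrystal $\cE$ of rank one on $(X\setminus H,X)$, and infinitely many irreducible holonomic $\Dd_\lambda$-modules $\cM_\eta$ with support $X$, with the following properties. One has $\cM_\eta\dg H\simeq\cE$ for all $\eta$, and the $\DG_{\theta_\lambda}$-modules $H^0(\cP,\cM_\eta)$ are irreducible and pairwise non-isomorphic.
\end{thm}
\begin{proof}
Choose a simple root $\alpha$. Let $i:\hP\rightarrow\cP$ be the fibre of $\pi_\alpha$ over the base point, and let $X$ be its special fibre. The normal bundle of $i$ is trivial. Over a small neighbourhood $\cS$ of the base point, the twist $\lambda$ on $\cS\times\hP$ is pulled back from the twist $a=\langle\lambda,\alpha^\vee\rangle$ on $\hP$. Put $\cM_\eta=i_+\cN_\eta$.

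By (F2) and Prop. \ref{family}, these modules are holonomic, irreducible and pairwise non-isomorphic. They have nonzero global sections, since $\cN_\eta\subset\cM_\eta$. Prop. \ref{simples} gives the assertion on $H^0(\cP,\cM_\eta)$. Finally, let $H$ be a divisor which contains $Z$ but not $X$. Then $\cM_\eta\dg H$ is isomorphic to $\cE=i_+(\cK\dg{(H\cap X)})$, which does not depend on $\eta$.
\end{proof}

By Lemma \ref{restrict}(i), none of the modules $\cM_\eta$ is overholonomic.

\end{document}
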